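\documentclass[preprint,tightenlines,nofootinbib,prd,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\bx{{\bf x}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cE{{\cal E}}
\def\var{\mathop{\rm var}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The overlap energy of generic and degenerate cosmic string cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the energy that passes through the region near a cusp where the core of a cosmic string overlaps itself. We define the core covariantly and allow contact between any two spacelike-separated points of the world sheet. For a generic cusp and small core radius $r$, the energy is between $0.62$ and $4$ times
\[
\mu\sqrt r\,\max\left\{\frac{2(a+b)}{(ab)^{3/4}\sin\theta},\ \sqrt{\frac{24}{a-b}}\right\},
\]
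where $\mu$ is the tension, $a>b$ are the speeds of the two tangent curves on the unit sphere, and $\theta$ is their crossing angle. The standard formula of Blanco-Pillado and Olum is bounded by the second term. The first term is new and can be larger by any factor. We find the exact coefficient in the limits $\theta\to0$, $b/a\to0$ and $b/a\to1$.

Where this expression diverges, the square-root law fails. For a string of length scale $L$ we obtain two infinite families of scaling laws, $\mu L(r/L)^{2/(4m-n+1)}$ and $\mu L(r/L)^{1/2j}$, where $m$, $n$ and $j$ are orders of degeneracy. Their coefficients are found exactly, apart from one case that we determine to within a factor $1.27$.
\end{abstract}

\maketitle

\section{Introduction}

Many field theories predict that a phase transition in the early universe leaves behind a network of cosmic strings \cite{Kibble,VS}. The network sheds closed loops, which oscillate and lose energy to gravitational waves and to particles. The division between these two channels decides which observations can constrain the strings.

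On a smooth loop, particles are thought to come mainly from cusps, where the string folds so sharply that its core runs into itself. For tension $\mu$, core radius $r$ and length scale $L$, the energy in the overlap was first estimated as $\mu r^{1/3}L^{2/3}$ \cite{Brandenberger}. Blanco-Pillado and Olum \cite{BPO} included the Lorentz contraction of the core and found $\mu\sqrt{rL}$, and their lattice simulation agreed \cite{OBP}. This scaling underlies bounds on particle emission from loops \cite{ASV}, and their formula for the coefficient is still in use \cite{PR}.

That formula comes from one pair of points, placed symmetrically about the cusp at the moment it forms. (Unsymmetric pairs at that moment were treated numerically in \cite{OBP}.) It diverges for one class of cusps, for which a footnote in \cite{BPO} anticipates a much larger energy. Other degenerate cusps have been studied recently, both those with vanishing second derivatives \cite{DR,AGS} and those whose tangent curves nearly coincide \cite{MS}. Those calculations concern massless radiation, and we know of none that gives the overlap.

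Here we treat all pairs of points at all times. For generic cusps this gives a term that is missing from the standard formula, together with upper and lower bounds that are uniform in the shape of the cusp, Eqs.~(\ref{main1})--(\ref{limits}). For degenerate cusps it gives new powers of $r$, Eqs.~(\ref{main3}) and (\ref{main4}). As in \cite{BPO}, we take the motion from the Nambu-Goto equations and do not solve the field equations.

We consider a smooth solution
\be
\bx(\sigma,t)=\tfrac12[\ba(\sigma-t)+\bb(\sigma+t)],\qquad |\ba'|=|\bb'|=1 ,
\ee
with a cusp at $\sigma=t=0$, where the curves $-\ba'$ and $\bb'$ on the unit sphere meet \cite{KT}. A subscript $0$ on these functions denotes the value at the cusp. Let $a=|\ba_0''|$ and $b=|\bb_0''|$, and let $\theta$ be the angle between $\ba_0''$ and $\bb_0''$. By reversing $\sigma$ if necessary we can take $a\ge b$. We call the cusp generic if $a>b>0$ and $0<\theta<\pi$. The result of \cite{BPO} is
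\be\label{old}
E_{\rm BO}=2\mu\sqrt{6r}\left[\frac1{(a-b)^2}+\frac1{(a+b)^2}-\frac1{|\ba_0''+\bb_0''|^2}\right]^{1/4}\le\mu\sqrt{\frac{24r}{a-b}}\,.
\ee

Except at a cusp, the plane normal to the world sheet is spacelike. We take the core to be the disk of proper radius $r$ in this plane. Two points \emph{overlap} if they are spacelike separated on the world sheet and their disks meet. When this happens, the normal coordinates used to derive the Nambu-Goto action \cite{Forster,ABGS} fail inside the core. The definition is Lorentz invariant and includes the contraction of the core.

Fix a small neighborhood of the cusp, and let $\Omega$ be the set of its points that overlap another of its points. Energy travels along the string on the lines of constant $t\pm\sigma$. We define $E$ as the energy carried by the two intervals of such lines that are spanned by $\Omega$. The other lines never enter $\Omega$, so $E$ is the energy available for radiation if the string radiates only where it overlaps.

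All results refer to $r\to0$. We write $F\simeq G$ if $F/G\to1$, $F\lesssim G$ if $F\le(1+o(1))G$, and $F\asymp G$ if the ratio is bounded above and below.

\section{Light-cone variables}

We use the metric $(-,+,+,+)$ and the null vectors $\ell=(1,\dot\bx_0)$ and $\bar\ell=\frac12(1,-\dot\bx_0)$, with $\ell\cdot\bar\ell=-1$. Any vector can be written $Z=Z^+\ell+Z_\perp+Z^-\bar\ell$. For $z$ in the transverse plane, define the null vector
\be
\Lambda(z)=\ell+z+\tfrac12z^2\bar\ell,\qquad \Lambda(z)\cdot\Lambda(z')=-\tfrac12(z-z')^2 .
\ee
In light-cone gauge \cite{GGRT} the world sheet $X(u,v)$ obeys
\be\label{lc}
\partial_uX=\tfrac12\Lambda(p(u)),\qquad \partial_vX=\tfrac12\Lambda(q(v)).
\ee
The plane curves $p$ and $q$ are the stereographic projections of $-\ba'$ and $\bb'$. Similar variables were used for self-intersections in \cite{DPR}. Near the cusp $u\simeq t-\sigma$ and $v\simeq t+\sigma$, and
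\be
p(0)=q(0)=0,\qquad \alpha\equiv p'(0)=\ba_0'',\qquad \beta\equiv q'(0)=\bb_0''.
\ee
If $\Omega$ is small and spans intervals of lengths $\Delta u$ and $\Delta v$, then
\be\label{energy}
E\simeq\tfrac12\mu(\Delta u+\Delta v).
\ee

A boost combined with a dilation divides $u,v,p,q$ and $X^+$ by $s$, divides $X_\perp$ and $r$ by $s^2$, and divides $X^-$ by $s^3$. This is the scaling used in \cite{BPO}. As $s\to0$ the rescaled world sheet converges smoothly to the \emph{cubic cusp} $p=\alpha u$, $q=\beta v$, for which
\be\label{cubic}
X^+=\tfrac12(u+v),\qquad X_\perp=\tfrac14(\alpha u^2+\beta v^2),\qquad X^-=\tfrac1{12}(a^2u^3+b^2v^3).
\ee

Let $d=p-q\ne0$, and let $N$ be a normal vector. Define $w=N_\perp-N^+p$ and $\tilde w=N_\perp-N^+q$. The conditions $N\cdot\Lambda(p)=N\cdot\Lambda(q)=0$ give
\be\label{NL}
N\cdot\Lambda(z)=w\cdot(z-p)-\tfrac12N^+(z-p)^2=\tilde w\cdot(z-q)-\tfrac12N^+(z-q)^2
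\ee
for all $z$, and
\be\label{Nplus}
|N|=|w|=|\tilde w|,\qquad N^+=-\frac{2w\cdot d}{d^2}=\frac{2\tilde w\cdot d}{d^2}.
\ee
Thus $w$ labels the normal plane, and $\tilde w=Rw$, where $R$ reverses the component along $d$. In the core, $|N^+||d|\le2r$.

\section{Overlap conditions}

Take two spacelike-separated points $(u_1,v_1)$ and $(u_2,v_2)$, with
\be
h=u_2-u_1>0,\qquad k=v_1-v_2>0,\qquad x=h/k .
\ee
A bar denotes the mean of the values at the two points. The symbols $\av{\cdot}$ and $\var$ denote the mean and variance over $[u_1,u_2]$ or $[v_2,v_1]$. We define
\be
f=\tfrac12(p_2-p_1),\quad g=\tfrac12(q_1-q_2),\quad e=\bar p-\av q,\quad \hat a=2|f|/h,\quad \hat b=2|g|/k .
\ee

The points overlap if $X_2-X_1=N_1-N_2$ for normals with $|N_i|\le r$. By Eq.~(\ref{lc}), $X_2-X_1=\frac12[h\av{\Lambda(p)}-k\av{\Lambda(q)}]$. Contract with $\Lambda(z)$, use Eq.~(\ref{NL}), and compare powers of $z-\bar p$. We find
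\begin{align}
N_1^+-N_2^+&=\tfrac12(h-k),\label{id2}\\
w_1-w_2&=\tfrac12[h\av{p-\bar p}+ke]+(N_1^++N_2^+)f,\label{id1}\\
4f\cdot(w_1+w_2)&=k\cF,\qquad \cF=\av{(q-\bar p)^2}-f^2+x[f^2-\av{(p-\bar p)^2}].\label{idF}
\end{align}
Comparing powers of $z-\bar q$ instead gives
\begin{align}
\tilde w_1-\tilde w_2&=\tfrac12[h\av{p-\bar q}-k\av{q-\bar q}]-(N_1^++N_2^+)g,\label{id1q}\\
4g\cdot(\tilde w_1+\tilde w_2)&=h\cG,\qquad \cG=\av{(p-\bar q)^2}-g^2+x^{-1}[g^2-\av{(q-\bar q)^2}].\label{idG}
\end{align}
These identities are exact. They show that every overlapping pair satisfies
\be\label{FG}
|\cF|\le4r\hat ax,\qquad |\cG|\le4r\hat b/x .
\ee
For a traveling wave, $q$ is constant, and the second inequality cannot hold. So these waves never overlap, in agreement with the fact that they are exact solutions of the field theory \cite{VV}.

We will prove upper bounds for an arbitrary sequence of overlapping pairs along which both $r$ and $\Sigma=\max(|u_i|,|v_i|)$ tend to zero, passing to subsequences when convenient. This is sufficient. Each bound on $\Sigma$ will vanish with $r$, and by contradiction it then holds, up to a factor 2, for all pairs in some fixed neighborhood when $r$ is small. Hence $\Omega$ shrinks to the cusp.

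We need one more necessary condition. Suppose that $a>0$ and $h=O(\sqrt r)$, and let $\delta_0$ be the distance of $\av q$ from the line through $p_1$ and $p_2$. Since $\av{p-\bar p}=O(h^2)$, the component of Eq.~(\ref{id1}) perpendicular to $f$ gives $|w_1-w_2|\ge k\delta_0/2-o(r)$. Equation~(\ref{idF}) gives $|w_1+w_2|\ge k|\cF|/(4|f|)$. The squares of these two lengths add up to at most $4r^2$, so
\be
\cF^2+4f^2\delta_0^2\lesssim16r^2a^2x^2 .
\ee
A short arc has $\av{(p-\bar p)^2}\le f^2$, and therefore
\be\label{Flow}
\cF\ge e^2-f^2\ge\delta_0^2-f^2 .
\ee
Whichever of $\delta_0$ and $|f|$ is larger, it follows that $\cF^2+4f^2\delta_0^2\ge\delta_0^4$. Thus
\be\label{par}
\delta_0^2\lesssim4rax .
\ee

Now we find a sufficient condition. A tube can meet itself either through a close approach of distant points or because it is curved too tightly, as is familiar for knots \cite{LSDR}. To find the second kind of overlap, take $N$ normal at the first point. The conditions that $X_1+N$ lie in the normal plane of the second point are two linear equations for $w$. Divide them by $k$ and let $k\to0$ at fixed $x$. They become
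\be
w\cdot p'=\frac{d^2}{4x},\qquad w\cdot Rq'=\frac{xd^2}4 .
\ee
Let $\phi$ be the angle of $d$ from the bisector of $p'$ and $q'$. The angle between $p'$ and $Rq'$ is then $\pi+2\phi$, up to sign. If $\sin2\phi\ne0$ the equations are independent, so their solution persists for small $k$. With $x^2=|q'|/|p'|$, the solution lies along the bisector of $p'$ and $Rq'$, and its length is less than $r$ if
\be\label{focal}
d^2<4r\sqrt{|p'||q'|}\,|\sin\phi| .
\ee
Every such point belongs to $\Omega$.

Let $\delta(v)$ be the distance from $q(v)$ to the curve $p$, which is straight on this scale. As $u$ varies at fixed $v$, the angle $\phi$ takes all values modulo $\pi$, and $|d|\simeq\delta(v)/|\sin(\phi+\theta/2)|$. Here $\theta$ is the angle between $p'$ and $q'(v)$. Choosing the best $\phi$, we see that $\Omega$ reaches, to leading order, every $v$ with
\be\label{reach}
\delta(v)^2<4r\kappa(\theta)^2\sqrt{a|q'(v)|}\,,\qquad \kappa(\theta)=\max_\phi|\sin\phi|^{1/2}|\sin(\phi+\theta/2)| .
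\ee
We have $\kappa(0)=1$ and $\kappa(\pi)=(4/27)^{1/4}>0.62$, the latter attained at $\sin\phi_0=1/\sqrt3$. The choice $\phi=\min(\pi/2,\phi_0+(\pi-\theta)/2)$ shows that $\kappa(\theta)\ge\kappa(\pi)$ for all $\theta$.

\section{Generic cusps}

When $a$ and $b$ are nonzero, short arcs of $p$ and $q$ are nearly straight and uniformly parameterized. Then $f^2\simeq a^2h^2/4$, $g^2\simeq b^2k^2/4$, and
\begin{align}
\cF&=e^2+\tfrac13g^2-f^2+\tfrac23xf^2+o(k^2+xh^2),\label{Fexp}\\
\cG&=e^2+\tfrac13f^2-g^2+\tfrac23g^2/x+o(e^2+h^2+k^2/x).\label{Gexp}
\end{align}
Since $x^3-3x+2=(x+2)(x-1)^2$, the second line can be rearranged as
\be\label{squares}
12x\cG=12xe^2+(a^2-b^2)xh^2+b^2(x+2)(h-k)^2+o(xe^2+xh^2+k^2).
\ee
For $a>b>0$ each explicit term is nonnegative. Their sum is at least a constant times $xe^2+k^2(1+x^3)$, so it dominates the error. Equation~(\ref{FG}) now gives the central inequality,
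\be\label{central}
12xe^2+(a^2-b^2)xh^2+b^2(x+2)(h-k)^2\lesssim48rb .
\ee
It holds for every overlapping pair and for any $\theta$.

Define
\be
W_1=\frac{2(a+b)}{(ab)^{3/4}\sin\theta}\,,\qquad W_2=\sqrt{\frac{24}{a-b}}\,,
\ee
and let $\lambda=\sqrt r\,W_2$ and $\nu=\sqrt{24r/b}$. Equation~(\ref{central}) gives $|h-k|\lesssim\nu$ and $h^3\lesssim\lambda^2k\lesssim\lambda^2(h+\nu)$. Since $(\lambda+\nu/2)^3\ge\lambda^2(\lambda+3\nu/2)$, it follows that
\be\label{hk}
h\lesssim\lambda+\tfrac12\nu,\qquad k\lesssim\lambda+\tfrac32\nu .
\ee
These inequalities bound the separation of the two points.

Next we bound their position. The explicit terms of Eqs.~(\ref{Fexp}) and (\ref{Gexp}) obey
\be
g^2\cF+f^2\cG=(f^2+g^2)e^2+\tfrac13(f^2-g^2)^2+\tfrac23f^2g^2(x-1)^2/x .
\ee
Since $h^2$, $k^2$ and $xh^2$ are $O(r)$, the error here is $(f^2+g^2)\,o(r+e^2)$. By Eq.~(\ref{FG}) the left side is at most $4r(\hat a+\hat b)|f||g|$. Thus
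\be\label{ebound}
e^2\lesssim2r(a+b)\le4ra .
\ee
Both arcs therefore lie in a region of size $O(\sqrt r)$, and $\delta(\bar v)=\delta_0+O(r)$. Equation~(\ref{central}) gives $x\delta_0^2\le xe^2\lesssim4rb$. Multiplying by Eq.~(\ref{par}) eliminates $x$, and
\be\label{dist}
\delta(\bar v)^2\lesssim4r\sqrt{ab}\,.
\ee

For a generic cusp $\delta(v)\simeq b|v|\sin\theta$, so Eq.~(\ref{dist}) bounds $\bar v$. Then $a|\bar u|\lesssim b|\bar v|+|e|$ bounds $\bar u$. The two bounds add up to $\sqrt r(W_1+2/\sqrt a)$. Including half of each bound in Eq.~(\ref{hk}) gives an upper bound on $E$. A lower bound follows from Eq.~(\ref{reach}) and the same statement with $p$ and $q$ exchanged. With $\cE=E/(\mu\sqrt r)$, the result is
\be\label{main1}
\kappa(\theta)W_1\lesssim\cE\lesssim W_1+W_2+7/\sqrt b\,.
\ee

To show that $W_2$ is also attained, consider the points $\pm(xs,-s)$ on the cubic cusp. The isometry $X^\pm\to-X^\pm$ exchanges them. So a point $X+N$ in one normal plane lies in the other, at the same distance, if $N^\pm=-X^\pm$. By Eqs.~(\ref{NL}) and (\ref{Nplus}), this requires $w\cdot d=X^+d^2/2$ and $w\cdot p=X^+p^2/2-X^-$. Solving for $w$,
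\be
|N|^2=d^2\left[\frac{(X^+)^2}4+\frac{(X^--X^+p\cdot q/2)^2}{(p\times q)^2}\right].
\ee
We choose $x=(b/a)^{1/3}$ and put $y=x+1/x$. Substitution of Eq.~(\ref{cubic}) gives
\be
|N|=\frac{ax^2(1-x)s^2}{12}\sqrt Q,\qquad Q=\left[2+\frac{y^2-4}{1+\cos\theta}\right]\left[6(1+y)+\frac{(y-2)^2}{1-\cos\theta}\right].
\ee
Since $p^2\ne q^2$, the four null tangents at the two points are linearly independent. The normal planes thus meet transversally, and the intersection persists on the actual string for small $s$. We let $|N|$ approach $r$, and use $E\gtrsim\mu(1+x)s$ and $a-b=a(1-x^3)$, to find
\be\label{sym}
\cE^2\gtrsim\frac{12(y+1)(y+2)}{(a-b)\sqrt Q}\ge\frac6{\sqrt Q}\,W_2^2 .
\ee

Suppose that $W_2\ge W_1$, and let $\tau=-\ln x$. Then
\be
\sin^2\theta\ge\frac{2(a-b)}{3\sqrt{ab}}=\tfrac43\sinh\tfrac32\tau\ge2\tau .
\ee
Hence $\tau\le\frac12$ and $1\pm\cos\theta\ge\tau$. The resulting bound on $Q$ increases with $\tau$ and is less than $83$ at $\tau=\frac12$. So $\cE\gtrsim0.8W_2$ in this case. Finally, minimizing over $a/b$ gives $W_1\sqrt b\ge8/3^{3/4}>3.5$, so $7/\sqrt b<2W_1$. We conclude that every generic cusp satisfies
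\be\label{main2}
0.62\max(W_1,W_2)\lesssim\frac E{\mu\sqrt r}\lesssim4\max(W_1,W_2).
\ee

The bounds become exact in three limits, each taken after $r\to0$ with the other shape parameter fixed:
\be\label{limits}
\cE\simeq W_1\quad(\theta\to0),\qquad \cE\simeq W_2\quad(b/a\to1),\qquad \cE\simeq\kappa(\theta)W_1\quad(b/a\to0).
\ee
The first follows from Eq.~(\ref{main1}). The second follows from Eqs.~(\ref{main1}) and (\ref{sym}), because $Q\to36$. For the third, we show in Appendix~\ref{unequal} that the right side of Eq.~(\ref{dist}) can be multiplied by $\kappa^2$ in this limit.

\section{Degenerate cusps}

The function $W_1$ diverges when $\sin\theta=0$ or $b=0$, and $W_2$ diverges when $a=b$. We begin with the first two cases, keeping $a>b$. Suppose that
\be
|q(v)|\simeq c_q|v|^n,\qquad \delta(v)\simeq c_\delta|v|^m,\qquad 1\le n\le m<\infty ,
\ee
with $c_q,c_\delta>0$ and $m\ge2$. The tangent curves touch tangentially if $m>n$, and the cusp is flat \cite{DR} in one mover if $n\ge2$. Let $\theta_\pm$ be the limit of the angle between $\alpha$ and $q'(v)$ as $v\to0^\pm$. By Eq.~(\ref{reach}), $\Omega$ extends at least from $-v_-$ to $v_+$, where
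\be\label{vpm}
v_\pm=\left(\frac{16\,n\,a\,c_q\,\kappa(\theta_\pm)^4\,r^2}{c_\delta^4}\right)^{1/(4m-n+1)}\gg\sqrt r\,.
\ee

For $n=1$, Eqs.~(\ref{hk}) and (\ref{ebound}) show that $h$, $k$ and $e$ are negligible on this scale, so $\Delta u\simeq(b/a)\Delta v$. Equation~(\ref{dist}) bounds $|v|$ by Eq.~(\ref{vpm}) with $\kappa$ replaced by $1$, which is the correct value for $\theta=0$. For $n\ge2$ we show in Appendix~\ref{flat} that $\Omega$ extends no further than $\pm v_\pm$, and that $\Delta u$ is negligible. Thus
\be\label{main3}
E\simeq\frac\mu2\left(1+\frac ba\right)(v_++v_-)\sim\mu L\left(\frac rL\right)^{2/(4m-n+1)},
\ee
where in the last step we took $a\sim L^{-1}$, $c_q\sim L^{-n}$ and $c_\delta\sim L^{-m}$. There is one exception. For $n=1$ and $\theta=\pi$ we have shown only that $E$ lies between this value and $(27/4)^{1/4m}<1.27$ times it.

Now let $a=b>0$ and $0<\theta<\pi$. Consider pairs with $h=k=2s$ and $\av p=\av q$. Since $\alpha$ and $\beta$ are independent, the implicit function theorem gives one such pair for each small $s$, with $\bar u$ and $\bar v$ even in $s$ and of order $s^2$. We call this family the double curve. On it,
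\be\label{Gamma}
X_2-X_1=\tfrac12s\Gamma(s)\bar\ell,\qquad \cF=-\Gamma(s),\qquad \Gamma(s)\equiv\var p-\var q .
\ee
The function $\Gamma$ is even, and its first term, $(a^2-b^2)s^2/3$, vanishes. We assume that $\Gamma\simeq\Gamma_js^{2j}$ with $\Gamma_j\ne0$ for some finite $j\ge2$. Usually $j=2$, because Taylor expansion gives
\be
\Gamma_2=\tfrac19(\xi\,p'\cdot p''-\zeta\,q'\cdot q'')+\tfrac1{45}(p''^2-q''^2)+\tfrac1{15}(p'\cdot p'''-q'\cdot q'''),
\ee
where the derivatives are taken at the cusp and $\xi p'-\zeta q'=q''-p''$.

In the rescaled variables, $\cF/s^2$ converges with its derivatives to its value on the cubic cusp,
\be\label{stationary}
e^2+\tfrac1{12}a^2(1+2x)(h-k)^2 .
\ee
This is stationary at $e=0$, $h=k$. So within a distance $o(s)$ of the double curve, the gradient of $\cF$ with respect to $(\bar u,\bar v,k)$ is $o(s)$.

For the upper bound we need only consider overlapping pairs with $\Sigma\gg\sqrt r$. Apply Eq.~(\ref{FG}) to Eq.~(\ref{squares}) if $x\ge1$, or to Eq.~(\ref{Fexp}) if $x\le1$. In both cases $e^2+(h-k)^2=O(r)+o(\Sigma^2)$. Thus $\bar u$, $\bar v$ and $h-k$ are $o(\Sigma)$, and $s\equiv h/2\simeq\Sigma$.

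It follows that $|d_i|\simeq s|\alpha+\beta|$ and $N_i^+=O(r/s)$. Equations~(\ref{id2}) and (\ref{id1}) then show that $h-k$ and $\av p-\av q$ are $O(r/s)$. The pair is therefore within $O(r/s)$ of the double curve, and $\cF=-\Gamma(s)+o(r)$. From Eq.~(\ref{FG}),
\be\label{Gbound}
|\Gamma(s)|\lesssim4ar .
\ee

To see that this is attained, let $\hat N_i$ be the unit normals with $w_i=f/|f|$. We solve
\be
X_2-X_1-\rho(\hat N_1-\hat N_2)=0
\ee
for $(\bar u,\bar v,k,\rho)$ at fixed $h=2s$. In the rescaled variables at $s=0$, there is a solution with $\bar u=\bar v=\rho=0$ and $k=2$. The derivatives of the left side with respect to the four unknowns are
\be
\alpha,\qquad-\beta,\qquad-\tfrac12(\ell+\tfrac12a^2\bar\ell),\qquad \hat N_2-\hat N_1 .
\ee
The first three are independent and orthogonal to $\ell-\frac12a^2\bar\ell$. The product of the fourth with this vector is $-2a$, so the Jacobian is nonsingular.

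By Eq.~(\ref{Gamma}), the double curve with $\rho=0$ solves the rescaled equation with error $O(\Gamma/s^2)$. The inverse function theorem gives an exact solution whose distance from the double curve, in the original variables, is $O(\Gamma/s)$. There $\cF\simeq-\Gamma$, and Eq.~(\ref{idF}) gives $|\rho|\simeq|\Gamma|/(4a)$. The points overlap when $|\rho|\le r$, which matches Eq.~(\ref{Gbound}). Therefore
\be\label{main4}
E\simeq2\mu\left(\frac{4ar}{|\Gamma_j|}\right)^{1/2j}\sim\mu L\left(\frac rL\right)^{1/2j}.
\ee

\section{Discussion}

We have determined the energy crossing the overlap region of any generic cusp to within fixed numerical factors, and exactly in three limits. Since $E_{\rm BO}\le\mu\sqrt r\,W_2$, the ratio $E/E_{\rm BO}$ is at least $\kappa W_1/W_2$. This grows as $1/\sin\theta$ for a shallow crossing and as $(a/b)^{3/4}$ for unequal speeds. It already exceeds 7 for $a=2b$ and $\theta=0.1$. The formula of \cite{BPO} is recovered, with its coefficient, as $b/a\to1$.

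The bounds on a single pair, Eq.~(\ref{hk}), do not involve $\theta$. The factor $1/\sin\theta$ arises because the overlap lasts a long time, during which new energy keeps flowing into it. The same effect is present with the equal-time cross sections of \cite{BPO}. At a small time $t$, the point where $\bx'$ is perpendicular to $\bx_0''$ has $|\bx'|\simeq|t|ab\sin\theta/(2|\bx_0''|)$. Its radius of curvature is $|\bx'|^2/|\bx_0''|$, in a direction in which the core is not contracted. This is less than $r$ for
\be
|t|<\frac{2\sqrt r\,|\bx_0''|^{3/2}}{ab\sin\theta}\,.
\ee
The appendix of \cite{BPO} does not detect this overlap, because it follows only the points $\pm\sigma$ and compares their whole separation with the contracted width.

Among the cusps we have treated, the law $\mu\sqrt{rL}$ holds only for the generic ones. The two degeneracies that require tuning a single parameter are simple tangency ($m=2$, $n=1$) and equal speeds ($j=2$). Both give $\mu r^{1/4}L^{3/4}$, which exceeds even the estimate of \cite{Brandenberger}. The simplest flat cusp ($m=n=2$) gives $\mu r^{2/7}L^{5/7}$. Since these cases need tuning, they do not alter the conclusion of \cite{BPO} for a typical cosmological cusp.

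We have not treated cusps with $a=b=0$, those with both $a=b$ and $\sin\theta=0$, or degeneracies of infinite order. Also, $E$ is the energy available in the overlap model, and the fraction actually radiated depends on the field equations. A simulation like that of \cite{OBP}, with $\theta$ varied at fixed $a$ and $b$, would test whether the radiation follows $W_1$.

\appendix
\section{Unequal speeds}\label{unequal}

Consider a sequence of overlapping pairs with $a$ fixed and $\hat b\to0$. Assume that both arcs become straight and uniformly parameterized, that the angle between $f$ and $g$ tends to $\theta$, and that
\be\label{hyp}
\delta_0^2=O(rx),\qquad x(e^2+f^2)=O(r\hat b).
\ee
For a generic cusp with $b/a\to0$ and $r$ decreasing fast enough, these conditions follow from Eqs.~(\ref{par}) and (\ref{central}). We will show that
\be\label{sharp}
\delta_0^2\lesssim4r\kappa(\theta)^2\sqrt{a\hat b}\,.
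\ee

We may assume that $\delta_0^2/(r\hat b^{1/2})$ is bounded below. Since $\delta_0\le|e|$, Eq.~(\ref{hyp}) then gives $x\asymp\hat b^{1/2}$, $\delta_0^2\asymp r\hat b^{1/2}$, and $|e|,|f|=O(\delta_0)$. It follows that $|g|=o(|f|)$, $k\delta_0=O(r)$, and $d_{1,2}=e\mp f+o(\delta_0)$. In particular $|d_i|\asymp\delta_0$ and $N_i^+=O(r/\delta_0)$. By Eq.~(\ref{id1q}),
\be
\tilde w_1-\tilde w_2=O(h\delta_0+k|g|+r|g|/\delta_0)=o(k\delta_0)=o(r).
\ee

Let $R$ now reverse the component along the bisector of $d_1$ and $d_2$, and let $\phi$ be the angle of this bisector from that of $f$ and $g$. We have the identity
\be
\frac{d_2}{d_2^2}-\frac{d_1}{d_1^2}=\frac{R(d_2-d_1)}{|d_1||d_2|}\,,\qquad d_2-d_1=2(f+g).
\ee
Equations~(\ref{Nplus}), (\ref{id2}) and (\ref{idG}) then give
\be
\tilde w_1\cdot\frac{Rf}{|f|}=\frac{|d_1||d_2|}{4ax}+o(r),\qquad \tilde w_1\cdot\frac g{|g|}=\frac{x\cG}{4\hat b}+o(r).
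\ee
The angle between $Rf$ and $g$ is $\pi+2\phi$, up to sign, so the product of the left sides is at most $r^2\sin^2\phi$. Since $\cG\gtrsim e^2$,
\be\label{product}
|d_1||d_2|\,e^2\le16r^2a\hat b\,[\sin^2\phi+o(1)].
\ee

Let $\psi_i$ be the angle of $d_i$ from the normal to $f$, and let $\psi$ be their mean. Then
\be
|d_i|\simeq\delta_0/\cos\psi_i,\qquad e^2\simeq\delta_0^2[1+\tfrac14(\tan\psi_1+\tan\psi_2)^2].
\ee
Now $\cos\psi_1\cos\psi_2\le\cos^2\psi$, which also implies $|\tan\psi_1+\tan\psi_2|\ge2|\tan\psi|$. So the left side of Eq.~(\ref{product}) is $\gtrsim\delta_0^4/\cos^4\psi$. Since $\cos\psi\simeq|\sin(\phi+\theta/2)|$, Eq.~(\ref{sharp}) follows from the definition of $\kappa$.

\section{Flat cusps}\label{flat}

Let $n\ge2$. For a sequence of overlapping pairs, put
\be
U=\max|u_i|,\qquad V=\max|v_i|,\qquad \epsilon=V^{n-1},\qquad v_*=r^{2/(4m-n+1)}.
\ee
On the arc of $q$ we have $q-\bar q=O(k\epsilon)$, so $\hat b=O(\epsilon)$. With $\Theta=g^2-\av{(q-\bar q)^2}=O(k^2\epsilon^2)$, Eq.~(\ref{FG}) reads
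\be\label{flatG}
x(\av p-\bar q)^2+x\var p-xg^2+\Theta=O(r\epsilon),
\ee
where $\var p\simeq a^2h^2/12$.

If $x$ is bounded below, the last two terms on the left are $o(xh^2)$, so $(\av p-\bar q)^2+h^2=O(r\epsilon)$. Both $q_i$ are then within $O(\sqrt{r\epsilon})$ of the curve $p$, and $V^{2m}=O(r\epsilon)$. Since $n>1$, this gives $V=o(v_*)$. Also $U=O(V^n+\sqrt r)=o(v_*)$, so these pairs are negligible.

We can therefore take $x\to0$, so that $h=o(V)$. Equations~(\ref{FG}) and (\ref{Flow}) give $|e|=O(h+\sqrt r)$, and hence $U=o(V)+O(\sqrt r)$. It remains to bound $V$. We may assume that $V/v_*$ is bounded below. Since $4m-n+1>2(m+1)$, this implies
\be\label{small}
r=o(V^{m+1}).
\ee

Suppose that $k\asymp V$. By Eq.~(\ref{id2}), one of the points has $|N_i^+|\ge k/5$. At that point $\delta(v_i)\le|d_i|=O(r/V)=o(V^m)$, so $v_i=o(V)$. To leading order, the arc of $q$ is then a fixed vector times $v^n$, with $v$ running from $0$ to $\pm V$. For such an arc $\Theta$ is positive and $\Theta\asymp g^2\asymp V^{2n}$. Equation~(\ref{flatG}) gives $V^{n+1}=O(r)$, which contradicts Eq.~(\ref{small}).

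Thus $k=o(V)$. The arc of $q$ becomes straight and uniformly parameterized, with $\hat b\simeq|q'(\bar v)|\asymp\epsilon$ and $\Theta\simeq\frac23g^2$. Equation~(\ref{flatG}) now gives
\be
x(e^2+h^2)+g^2=O(r\epsilon).
\ee
Hence $k=O(\sqrt{r/\epsilon})$ and $h^3=O(r\epsilon k)=O(r^{3/2})$. So $h$, $e$ and $g$ are all $O(\sqrt r)$. Equation~(\ref{par}) applies, and $\delta_0=\av{\delta(v)}+O(r)\simeq\delta(\bar v)$. The conditions of Appendix~\ref{unequal} are met, and Eq.~(\ref{sharp}) gives $V\lesssim v_\pm$, according to the sign of $\bar v$. It follows that $U=o(v_*)$, which completes the derivation of Eq.~(\ref{main3}).

\end{document}
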